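\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\z}{\zeta}
\newcommand{\Om}{\Omega}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\bbY}{\mathbb{Y}}
\newcommand{\bbX}{\mathbb{X}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\Fb}{\mathcal{F}^{\rm bulk}}
\newcommand{\Fr}{\overline{\mathcal{F}}_0}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\VV}{\mathcal{V}_\Gamma}
\newcommand{\per}{\mathrm{Per}}
\newcommand{\rper}{\overline{\mathrm{Per}}}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\inter}{int}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\numberwithin{equation}{section}

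\title[Eulerian phase fields under general boundary conditions]
{The sharp-interface limit of Eulerian phase-field energies\\ under general boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the sharp-interface limit of the phase-field model of Grandi, Kru\v{z}\'ik, Mainini, and Stefanelli for two-phase solids, in which interfaces are measured in the deformed configuration. Convergence was known for bodies clamped on the whole boundary, with Lipschitz deformed configuration and integrable distortion. We dispense with these three restrictions. The $\Gamma$-limit features a relaxed perimeter, which agrees with the usual one whenever the Dirichlet datum is of class $W^{1,2}$ on the clamped part of the boundary. The exponent $2$ is optimal: there is a datum, of class $W^{1,r}$ for all $r<2$, for which no limit of phase-field minimizers minimizes the sharp-interface energy.
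\end{abstract}
\maketitle

\section{Introduction}

Consider a hyperelastic body with two phases, whose interface carries an energy proportional to its actual area, as in the theory of M.~\v{S}ilhav\'y \cite{Sil}. The stored energy is
\begin{align}
\FF_0(y,\z)&:=\Fb(y,\z)+\gamma\,\per\big(\{\z=1\},\Om^y\big),\label{F0}\\
\Fb(y,\z)&:=\int_\Om\Big((\z\circ y)\,W_1(\nabla y)+(1-\z\circ y)\,W_0(\nabla y)\Big)\dd x.\nonumber
\end{align}
The deformation $y$ is defined on the reference configuration $\Om\subset\R^3$, and the phase indicator $\z\in\{0,1\}$ on the deformed configuration $\Om^y$. The densities $W_0$ and $W_1$ describe the two phases, and $\gamma>0$ is the surface tension. In \cite{GKMS}, Grandi, Kru\v{z}\'ik, Mainini, and Stefanelli proposed to approximate \eqref{F0} by
\begin{equation}\label{Feps}
\FF_\eps(y,\z):=\Fb(y,\z)+\MM_\eps(\z,\Om^y),\quad
\MM_\eps(\z,U):=\int_U\Big(\frac\eps2|\nabla\z|^2+\frac1\eps\Phi(\z)\Big)\dd\xi .
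\end{equation}
Now $\z$ takes values in $[0,1]$. The potential $\Phi:[0,1]\to[0,\infty)$ is continuous, vanishes exactly at $0$ and $1$, and satisfies $\int_0^1\sqrt{2\Phi}\dd s=\gamma$.

The approximation theorem \cite[Thm.~2.4]{GKMS} states that minimizers of $\FF_\eps$ converge to minimizers of $\FF_0$. It requires that $y$ be prescribed on all of $\partial\Om$, that the deformed configuration be a Lipschitz domain, and that the energy control the distortion of $y$. Its multiphase extension \cite[Thm.~2.3]{GKMS2} has the same three requirements. The existence theory for Eulerian-Lagrangian energies is by now available in much greater generality \cite{BHM,BDK,BFM}, but we know of no corresponding progress on the approximation. The difficulty lies in the recovery sequence. The construction of Modica and Mortola \cite{Mod,MM} uses the regularity of the domain, and a finite-energy deformation can make $\Om^y$ very irregular. If part of the boundary is free, no assumption on the datum prevents this.

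Our first result identifies the $\Gamma$-limit of $\FF_\eps$ under mixed boundary conditions, with no regularity of $\Om^y$ and no bound on the distortion (Theorem \ref{th:limit}). In the limit, the perimeter in \eqref{F0} is replaced by a relaxed one. We then show that the two perimeters agree, so that $\FF_\eps$ does approximate $\FF_0$, as soon as the Dirichlet datum is of class $W^{1,2}$ on the clamped part of the boundary (Theorem \ref{th:nogap}). For a fully clamped body we also give a necessary and sufficient condition.

One might expect that no condition on the datum is needed at all. This is false, and the exponent $2$ cannot be lowered (Theorem \ref{th:gap}). A rough datum can spread a null subset of $\partial\Om$ over a set of positive area. A sharp interface runs along this set at no cost, while a diffuse interface has to pay for it.

Section \ref{sec:main} contains the assumptions, the statements, and a comparison with earlier work. In Section \ref{sec:def} we show that admissible deformations are injective up to a set of zero area. Section \ref{sec:MM} treats the Modica-Mortola functional in an arbitrary open set. Theorems \ref{th:limit} and \ref{th:nogap} are proved in Sections \ref{sec:conv} and \ref{sec:nogap}, and the counterexamples are built in Section \ref{sec:gap}.

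\section{Main results}\label{sec:main}

We write $|E|$ for the Lebesgue measure of $E$, $\chi_E$ for its characteristic function, $\HH^2$ for the two-dimensional Hausdorff measure, and $x=(x',x_3)$ for points of $\R^3$. For $BV$ functions we follow \cite{AFP}. In particular, $D^su$ is the singular part of $Du$, and $\per(E,U)=|D\chi_E|(U)$. Constants denoted by $C$ may change from line to line.

\subsection{Admissible states}

Let $\Om\subset\R^3$ be a bounded connected Lipschitz domain and let $p>3$. Maps in $W^{1,p}(\Om;\R^3)$ are identified with their H\"older continuous representatives on $\overline\Om$. Admissible deformations preserve orientation and satisfy the Ciarlet-Ne\v{c}as condition \cite{CN}:
\[
\bbY:=\Big\{y\in W^{1,p}(\Om;\R^3)\ \Big|\ \det\nabla y>0\text{ a.e.},\ \int_\Om\det\nabla y\dd x\le|y(\Om)|\Big\}.
\]
Such maps need not be homeomorphisms. Following \cite{BDK}, for $V\subset\Om$ open we set
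\[
V^y:=y(V)\setminus y(\partial V).
\]
This set is open by Lemma \ref{lem:degree}. If $y$ is injective in $\Om$, then $\Om^y=y(\Om)$.

Fix a nonempty, relatively open set $\Gamma\subset\partial\Om$ and a datum $y_0\in\bbY$. The space of states is
\[
\bbX:=\big\{(y,\z)\ \big|\ y\in\bbY,\ y=y_0\text{ on }\Gamma,\ \z\in L^1(\R^3;[0,1]),\ \z=0\text{ outside }\Om^y\big\},
\]
with the distance $\|y-\tilde y\|_{L^\infty(\Om)}+\|\z-\tilde\z\|_{L^1(\R^3)}$. We set $\FF_\eps(y,\z)=\infty$ unless $\z\in W^{1,2}(\Om^y)$, and $\FF_0(y,\z)=\infty$ unless $\z$ is a characteristic function.

\subsection{Assumptions on the bulk energy and on the datum}

For $i=0,1$ we assume that there are a convex, lower semicontinuous function $h_i:\R^{19}\to[0,\infty]$ and $c>0$ such that
\begin{align}
&W_i(F)=h_i(F,\cof F,\det F)<\infty\ \text{ if }\det F>0,\quad W_i(F)=\infty\ \text{ otherwise},\label{A1}\\
&W_i(F)\ge c|F|^p-1/c,\qquad W_i(F)\to\infty\ \text{ as }\det F\to0^+.\label{A2}
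\end{align}
Being polyconvex and finite there, $W_i$ is continuous on $\{\det F>0\}$. Frame indifference plays no role in the proofs, but it holds in all our examples. We further assume that
\begin{align}
&\FF_0(y_0,\z_0)<\infty\ \text{ for some }(y_0,\z_0)\in\bbX,\label{A3}\\
&(y,\z)\in\bbX,\ \ \Fb(y,\z)<\infty\quad\Longrightarrow\quad W_0(\nabla y)+W_1(\nabla y)\in L^1(\Om).\label{A4}
\end{align}
The comparability condition \eqref{A4} is the one used in \cite{GKMS2}. It holds if $W_0\le C(1+W_1)$ and $W_1\le C(1+W_0)$.

Only in the case $\Gamma\ne\partial\Om$ do we also assume that, for some $c>0$,
\begin{align}
&W_i(FG)\le c^{-1}(1+W_i(F))\quad\text{if }\det F>0\text{ and }|G-I|\le c,\label{A5}\\
&\HH^2\big(y_0(\overline\Gamma\setminus\Gamma)\big)=0.\label{A6}
\end{align}
Condition \eqref{A5} is the usual one for performing inner variations \cite{Ball}, and Ogden-type densities satisfy it. By Lemma \ref{lem:N}, condition \eqref{A6} holds if $\HH^2(\overline\Gamma\setminus\Gamma)=0$ and $y_0|_{\partial\Om}\in W^{1,2}(\partial\Om;\R^3)$.

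\subsection{Relaxed perimeter}

\begin{definition}[Relaxed perimeter]\label{def:rper}
For $U\subset\R^3$ bounded and open and $E$ measurable, let
\[
\rper(E,U):=\inf\Big\{\liminf_{k\to\infty}\int_U|\nabla u_k|\dd\xi\ \Big|\ u_k\in W^{1,2}(U),\ u_k\to\chi_E\text{ in }L^1(U)\Big\}.
\]
Let $\VV$ be the family of open sets $V\subset\Om$ with $\overline V\cap\partial\Om\subset\overline\Gamma$. For $(y,\z)\in\bbX$ we set
\[
\Fr(y,\z):=\Fb(y,\z)+\gamma\sup_{V\in\VV}\rper(E,V^y)\qquad\text{if }\z=\chi_E,
\]
and $\Fr(y,\z):=\infty$ if $\z$ is not a characteristic function.
\end{definition}

We always have $\rper(E,U)\ge\per(E,U)$. Every compact subset of $\Om^y$ lies in $V^y$ for some $V\subset\subset\Om$, and hence $\Fr\ge\FF_0$. If $\Gamma=\partial\Om$, Lemma \ref{lem:degree} shows that $\Om^y=\Om^{y_0}$ for all states and that the supremum equals $\rper(E,\Om^{y_0})$.

\subsection{Main results}

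In the next two theorems we assume \eqref{A1}--\eqref{A4} and, if $\Gamma\neq\partial\Om$, also \eqref{A5}--\eqref{A6}.

\begin{theorem}[Phase-field limit]\label{th:limit}
The functionals $\FF_\eps$, $\FF_0$, and $\Fr$ have minimizers on $\bbX$, and $\FF_\eps$ $\Gamma$-converges to $\Fr$ on $\bbX$ as $\eps\to0$. Moreover, $\min\FF_\eps\to\min\Fr$. If $\eps_k\to0$ and $(y_k,\z_k)$ minimizes $\FF_{\eps_k}$, then along a subsequence
\begin{itemize}
\item[i)] $y_k\to y$ weakly in $W^{1,p}(\Om;\R^3)$, $|\Om^{y_k}\Delta\Om^y|\to0$, and $\z_k\to\z$ in $L^1(\R^3)$;
\item[ii)] $(y,\z)$ minimizes $\Fr$ on $\bbX$.
\end{itemize}
\end{theorem}

\begin{theorem}[Approximation of the sharp-interface model]\label{th:nogap}\
\begin{itemize}
\item[i)] If $y_0|_\Gamma\in W^{1,2}_{\rm loc}(\Gamma;\R^3)$, then $\Fr=\FF_0$.
\item[ii)] If $\Gamma=\partial\Om$, then $\Fr=\FF_0$ if and only if $W^{1,2}(\Om^{y_0})$ is dense in $W^{1,1}(\Om^{y_0})$.
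\end{itemize}
\end{theorem}

The counterexamples are set in the frame of \cite{GKMS}, where for some $q>2$
\begin{equation}\label{dist}
W_i\text{ is frame indifferent and }\ W_i(F)\ge c\,\frac{|F|^{3q}}{(\det F)^q}-\frac1c\ \text{ if }\det F>0.
\end{equation}

\begin{theorem}[Lavrentiev gap]\label{th:gap}
Let $p>3$, $q>2$, and $\Phi$ be given. There are a rectangular box $\Om$, densities $W_0,W_1$, and a datum $y_0$ satisfying \eqref{A1}--\eqref{A5} and \eqref{dist} with $\Gamma=\partial\Om$, such that
\begin{itemize}
\item[i)] $y_0$ is injective on $\overline\Om$, and $\nabla y_0,(\nabla y_0)^{-1}\in L^s(\Om;\R^{3\times3})$ for all $s<\infty$;
\item[ii)] $y_0|_{\partial\Om}\in W^{1,r}(\partial\Om;\R^3)$ for all $r<2$;
\item[iii)] $\lim_{\eps\to0}\min\FF_\eps>\min\FF_0$, and no limit of minimizers of $\FF_{\eps_k}$, with $\eps_k\to0$, minimizes $\FF_0$.
\end{itemize}
\end{theorem}

The comparability condition cannot be omitted either, even when the deformed configuration is a box.

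\begin{proposition}[Phases with different growth]\label{prop:comp}
Let $p>3$ and $q>2$. There are a rectangular box $\Om$, densities $W_0,W_1$, and a datum $y_0$ satisfying \eqref{A1}--\eqref{A3} and \eqref{dist} with $\Gamma=\partial\Om$, such that $\Om^{y_0}=\Om$ and $\FF_\eps\equiv\infty$ on $\bbX$ for every $\eps>0$.
\end{proposition}

\subsection{Relation with earlier results}

Under \eqref{dist}, finite-energy deformations are homeomorphisms \cite[Thm.~3.5]{GKMS}, so our states of finite energy are those of \cite{GKMS}. Smooth functions are dense in $W^{1,1}$ of a Lipschitz domain. Hence Theorems \ref{th:limit} and \ref{th:nogap}.ii contain \cite[Thm.~2.4]{GKMS}, provided that \eqref{A4} is assumed. This condition is not listed in the 2018 version of that paper. It enters through the continuity of the bulk term in \cite[Prop.~6.2]{GKMS} and is stated explicitly in \cite{GKMS2}. Proposition \ref{prop:comp} shows that some such hypothesis is necessary.

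The density property in Theorem \ref{th:nogap}.ii has been studied for its own sake. It holds in simply connected planar domains \cite{GT} and in Gromov hyperbolic domains \cite{KRZ}. Proposition \ref{prop:dense} adds a new class of domains, defined by a boundary parametrization. Koskela, Rajala, and Zhang \cite{KRZ} also construct, for $1<s<\infty$, a topological ball in $\R^3$ in which $W^{1,t}$ is not dense in $W^{1,s}$ for any $t>s$. Our example shares their mechanism, a Cantor set which is removable for one exponent and not for another. Here we need $s=1$, and the domain must be the image of a box under a map of finite elastic energy. The scaling of the map is borrowed from Ponomarev \cite{Pon}.

We do not know whether \eqref{A5} and \eqref{A6} are needed when $\Gamma\ne\partial\Om$. The borderline exponent $p=3$ and the vector-valued phase fields of \cite{GKMS2} are not treated here.

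\section{Admissible deformations are injective up to zero area}\label{sec:def}

Every $y\in\bbY$ maps null subsets of $\overline\Om$ to null sets and satisfies the area formula \cite{MaMi}. By the Ciarlet-Ne\v{c}as condition, almost every $\xi$ has at most one preimage in $\overline\Om$. Therefore
\begin{equation}\label{area}
\int_A\varphi(y)\det\nabla y\dd x=\int_{y(A)}\varphi\dd\xi
\end{equation}
for measurable $A\subset\Om$ and bounded Borel $\varphi$. In particular, preimages of null sets are null, and $\z\circ y$ is well defined.

The first lemma is a local form of facts from \cite{BDK}. We refer to \cite{FG} for the Brouwer degree.

\begin{lemma}[Deformed sets]\label{lem:degree}
Let $y\in\bbY$ and let $V\subset\Om$ be open.
\begin{itemize}
\item[i)] $\deg(y,V,\cdot)=\chi_{V^y}$ on $\R^3\setminus y(\partial V)$. Thus $V^y$ is a union of components of this open set.
\item[ii)] If $x\in\overline\Om$ and $y(x)\in V^y$, then $x\in V$. Thus $V^y\subset \widetilde V^y$ for open sets $V\subset\widetilde V\subset\Om$.
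\item[iii)] If $y_k\in\bbY$ and $y_k\to y$ uniformly, then each compact subset of $\Om^y$ lies in $\Om^{y_k}$ for large $k$, and $|\Om^{y_k}\Delta\Om^y|\to0$.
\end{itemize}
\end{lemma}

\begin{proof}
Ad i): The integral formula for the degree extends to $W^{1,p}$ by approximation. With \eqref{area}, it gives $\int\varphi\deg(y,V,\cdot)\dd\xi=\int_{y(V)}\varphi\dd\xi$ for all $\varphi\in C_{\rm c}(\R^3\setminus y(\partial V))$. So on each component the degree is $1$ or $0$, and $y(V)$ has correspondingly full or zero measure in it. In the first case the component lies in $y(V)$, because the degree is nonzero. In the second it misses $y(V)$, because nonempty open sets have images of positive measure.

Ad ii): By definition $x\notin\partial V$. If $x\notin\overline V$, then a nonempty open subset of $\Om\setminus\overline V$ is mapped into $V^y\subset y(V)$. This produces a set of positive measure of points with two preimages.

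Ad iii): The first claim is the stability of the degree. For the second, note that $\Om^{y_k}$ eventually lies in any given neighborhood of $y(\overline\Om)$, and that $|y(\overline\Om)\setminus\Om^y|=0$.
\end{proof}

The next lemma goes back to Mal\'y and Martio \cite{MaMa}, see also \cite{KMZ}. We include a short proof for maps into $\R^3$.

\begin{lemma}[Lusin's condition on surfaces]\label{lem:N}
Let $G\subset\R^2$ be bounded and open, and let $f\in W^{1,2}(G;\R^3)$ be H\"older continuous. Then $\HH^2(f(A))=0$ for every null set $A\subset G$.
\end{lemma}

\begin{proof}
Let $\alpha\in(0,1]$ be the H\"older exponent and set $\bar f(x):=(x,f(x))\in\R^5$. Take an open set $O$ with $A\subset O\subset G$, and let $\mu$ be the image under $\bar f$ of the measure $\chi_O|\nabla\bar f|^2\dd x$. Fix $x\in A$ and $\xi=\bar f(x)$. Suppose that $B(x,r_0)\subset\subset O$ and that $\mu(B(\xi,r))\le\kappa r^2$ for all $r\le r_0$. For small $r$, the function
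\[
\psi:=\min\big\{\log^+(r_0/|\bar f-\xi|),\,\log(r_0/r)\big\}
\]
vanishes outside $B(x,r_0)$ and equals $\log(r_0/r)$ on $B(x,(r/C)^{1/\alpha})$. The formula for the capacity of an annulus gives, as $r\to0$,
\[
(2\pi\alpha+o(1))\log\frac1r\le\int|\nabla\psi|^2\le\int_{\{r\le|\xi'-\xi|<r_0\}}\frac{\dd\mu(\xi')}{|\xi'-\xi|^2}\le\kappa\Big(1+2\log\frac{r_0}r\Big).
\]
Hence $\kappa\ge\pi\alpha$, which means that the upper $2$-density of $\mu$ is at least $\alpha$ on $\bar f(A)$. By \cite[Thm.~2.56]{AFP}, $\alpha\HH^2(\bar f(A))\le\int_O|\nabla\bar f|^2\dd x$. The right-hand side can be made arbitrarily small, and $f(A)$ is a projection of $\bar f(A)$.
\end{proof}

Related statements for limits of homeomorphisms can be found in \cite{BoHM}.

\begin{proposition}[Multiple points]\label{prop:mult}
For $y\in\bbY$, the set
\[
M_y:=\{y(x)\ |\ x\in\Om,\ y(x)=y(\tilde x)\text{ for some }\tilde x\in\overline\Om\setminus\{x\}\}
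\]
satisfies $\HH^2(M_y)=0$.
\end{proposition}

\begin{proof}
The set $M_y$ is Lebesgue null, and so is $y^{-1}(M_y)$. Given a center, for almost every radius the ball $B\subset\subset\Om$ satisfies $y|_{\partial B}\in W^{1,p}(\partial B;\R^3)$ and $\HH^2(y^{-1}(M_y)\cap\partial B)=0$. For such balls, Lemma \ref{lem:N} gives $\HH^2(M_y\cap y(\partial B))=0$. Choose countably many of them which form a basis of the topology of $\Om$.

Let $\xi=y(x)=y(\tilde x)$ with $x\in\Om$ and $\tilde x\neq x$. One of the chosen balls $B$ contains $x$ and not $\tilde x$. By Lemma \ref{lem:degree}.ii we have $\xi\notin B^y$, so that $\xi\in y(\partial B)$. Thus $M_y$ is covered by countably many $\HH^2$-null sets.
\end{proof}

This allows us to cut the free boundary away, even where it is in contact with the clamped one.

\begin{lemma}[Cutting off the free boundary]\label{lem:cut}
Assume \eqref{A6}. Let $V\in\VV$ and let $y\in\bbY$ with $y=y_0$ on $\Gamma$. There are an open set $\widetilde V$ and a compact set $Z\subset\overline\Om$ such that
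\[
V\subset\widetilde V\subset\Om,\qquad\partial\widetilde V\subset\Gamma\cup Z,
\]
and for every $\delta>0$ there is $\eta\in C^\infty_{\rm c}(\R^3\setminus y(Z);[0,1])$ with $\|1-\eta\|_{W^{1,1}(V^y)}<\delta$.
\end{lemma}

\begin{proof}
If $\Gamma=\partial\Om$, take $\widetilde V=\Om$ and $Z=\emptyset$. Otherwise let $d_1:=\dist(\cdot,V\cup\Gamma)$ and $d_2:=\dist(\cdot,\partial\Om\setminus\Gamma)$, and set
\[
\widetilde V:=\Om\cap\{d_1<d_2\},\qquad Z:=\overline\Om\cap\{d_1=d_2\}.
\]
The stated inclusions are immediate. A point of $Z$ lies in $\overline\Gamma\setminus\Gamma$ if both distances vanish, and in $\Om\setminus\overline V$ if they do not. Hence the compact set $Z_0:=y(Z)\cap y(\overline V)$ is contained in $y_0(\overline\Gamma\setminus\Gamma)\cup M_y$, and $\HH^2(Z_0)=0$.

Cover $Z_0$ by finitely many balls whose squared radii have a small sum. This yields $\theta\in C_{\rm c}^\infty(\R^3;[0,1])$ with $\theta=1$ near $Z_0$ and $\|\theta\|_{W^{1,1}(\R^3)}<\delta$. The compact set $y(\overline V)\cap\supp(1-\theta)$ misses $y(Z)$. Choose $\eta_1\in C_{\rm c}^\infty(\R^3\setminus y(Z);[0,1])$ equal to $1$ on it, and let $\eta:=(1-\theta)\eta_1$. Then $1-\eta=\theta$ on $V^y$.
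\end{proof}

\section{The Modica-Mortola functional in an arbitrary open set}\label{sec:MM}

In this section $U\subset\R^3$ is bounded and open, with no regularity. The classical recovery sequence is built on the distance from a smooth interface. We replace the distance by $(u-t)/g$, where $g$ is a smooth approximation of $|\nabla u|$, and average over the level $t$.

\begin{proposition}[Recovery sequence in a fixed set]\label{prop:MM}
For every measurable $E$ there are $\z_\eps\in W^{1,2}(U;[0,1])$ with $\z_\eps\to\chi_E$ in $L^1(U)$ and
\[
\limsup_{\eps\to0}\MM_\eps(\z_\eps,U)\le\gamma\,\rper(E,U).
\]
\end{proposition}

\begin{proof}
We may assume that $P:=\rper(E,U)<\infty$, since otherwise slowly converging mollifications will do. Fix $\delta\in(0,1/2)$. By truncation, there is $u\in W^{1,2}(U;[0,1])$ with $\|u-\chi_E\|_{L^1(U)}<\delta^2$ and $\int_U|\nabla u|<P+\delta$. We claim that there is a Lipschitz function $g$ on $\R^3$ with $0<\inf g\le\sup g<\infty$ and
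\[
\int_U g\dd\xi<P+\delta,\qquad\int_U\frac{|\nabla u|^2}{g}\dd\xi<P+\delta.
\]
Indeed, both inequalities hold for $\tau+|\nabla u|$ if $\tau>0$ is small. They persist if $|\nabla u|$ in this sum is replaced by a close nonnegative $C_{\rm c}^\infty$ approximation. For the second one, use dominated convergence with majorant $|\nabla u|^2/\tau$.

Choose a profile $\sigma\in C^1(\R;[0,1])$ and $T>0$ with $\sigma=0$ on $(-\infty,-T]$, $\sigma=1$ on $[T,\infty)$, and $\int_\R\big(\frac12\sigma'^2+\Phi(\sigma)\big)\dd s\le\gamma+\delta$. For $t\in\R$ define
\[
\z_{\eps,t}:=\sigma(s)\in W^{1,2}(U;[0,1]),\qquad s:=\frac{u-t}{\eps g}.
\]
Then $\nabla\z_{\eps,t}=\sigma'(s)(\nabla u-\eps s\nabla g)/(\eps g)$. We use Fubini's theorem and, for fixed $\xi$, change variables from $t$ to $s$:
\[
\int_\R\MM_\eps(\z_{\eps,t},U)\dd t=\int_U\int_{-T}^T\Big(\frac{\sigma'(s)^2}{2g}\,|\nabla u-\eps s\nabla g|^2+g\,\Phi(\sigma(s))\Big)\dd s\dd\xi .
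\]
As $\eps\to0$, the right-hand side has a limit not exceeding $(\gamma+\delta)(P+\delta)$. Hence there are $t_\eps\in(\delta,1-\delta)$ with
\[
\limsup_{\eps\to0}\MM_\eps(\z_{\eps,t_\eps},U)\le\frac{(\gamma+\delta)(P+\delta)}{1-2\delta}.
\]
Once $\eps T\sup g<\delta/2$, we have $\z_{\eps,t_\eps}=\chi_E$ wherever $|u-\chi_E|<\delta/2$. Therefore $\|\z_{\eps,t_\eps}-\chi_E\|_{L^1(U)}\le2\delta$. A diagonal argument with $\delta\to0$ ends the proof.
\end{proof}

\begin{proposition}[Relaxed perimeter and density]\label{prop:crit}\
\begin{itemize}
\item[i)] Let $U'\subset U$ be open. If every $u\in W^{1,1}(U)$ is a limit in $W^{1,1}(U')$ of functions in $W^{1,2}(U')$, then $\rper(E,U')\le\per(E,U)$ for all $E$.
\item[ii)] If $\rper(E,U)=\per(E,U)$ for all $E$, then $W^{1,2}(U)$ is dense in $W^{1,1}(U)$.
\end{itemize}
\end{proposition}

\begin{proof}
Ad i): If $\per(E,U)<\infty$, then \cite[Thm.~3.9]{AFP} provides $u_k\in W^{1,1}(U)$ with $u_k\to\chi_E$ in $L^1(U)$ and $\int_U|\nabla u_k|\to\per(E,U)$. It remains to approximate each $u_k$ in $W^{1,1}(U')$.

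Ad ii): Bounded smooth functions are dense in $W^{1,1}(U)$. So it suffices to approximate $u\in C^\infty(U)\cap W^{1,1}(U)$ with $0\le u\le1$. For $v\in L^1(U)$, define $J(v)$ as $\rper(E,U)$ with $v$ in place of $\chi_E$. The functional $J$ is convex and lower semicontinuous on $L^1(U)$. For $s\in(0,1)$, the function $u_{m,s}:=\frac1m\sum_{j=0}^{m-1}\chi_{\{u>(j+s)/m\}}$ satisfies $|u_{m,s}-u|\le1/m$ and
\[
J(u_{m,s})\le\frac1m\sum_{j=0}^{m-1}\per\big(\{u>(j+s)/m\},U\big).
\]
By the coarea formula, the mean of the right-hand side over $s$ is $\int_U|\nabla u|$. Hence $J(u)\le\int_U|\nabla u|$, and there are $u_k\in W^{1,2}(U)$ with $u_k\to u$ in $L^1(U)$ and $\int_U|\nabla u_k|\to\int_U|\nabla u|$.

Let $O\subset\subset U$ be open. Lower semicontinuity on $O$ gives $\limsup_k\int_{U\setminus O}|\nabla u_k|\le\int_{U\setminus O}|\nabla u|$. If $\eta\in C_{\rm c}^\infty(U;[0,1])$ equals $1$ on $O$, then $v_k:=\eta u+(1-\eta)u_k\in W^{1,2}(U)$ and
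\[
\limsup_{k\to\infty}\|v_k-u\|_{W^{1,1}(U)}\le2\int_{U\setminus O}|\nabla u|\dd\xi .
\]
The right-hand side tends to zero as $O$ invades $U$.
\end{proof}

\section{Convergence of the phase-field energies: Proof of Theorem \ref{th:limit}}\label{sec:conv}

The function $H(s):=\gamma^{-1}\int_0^s\sqrt{2\Phi}$ is an increasing Lipschitz homeomorphism of $[0,1]$. For $\z\in W^{1,2}(U;[0,1])$ we have $H(\z)\in W^{1,2}(U)$ and, by Young's inequality,
\begin{equation}\label{young}
\gamma\int_U|\nabla H(\z)|\dd\xi\le\MM_\eps(\z,U).
\end{equation}
The following compactness argument is adapted from \cite{BDK,GKMS}.

\begin{lemma}[Compactness]\label{lem:comp}
Let $(y_k,\z_k)\in\bbX$ be such that $\Fb(y_k,\z_k)+|DH(\z_k)|(\Om^{y_k})$ is bounded. Then a subsequence converges in $\bbX$ to some $(y,\z)$. Along it, $y_k\to y$ weakly in $W^{1,p}(\Om;\R^3)$ and $\Fb(y,\z)\le\liminf_k\Fb(y_k,\z_k)$.
\end{lemma}

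\begin{proof}
By \eqref{A2} and the boundary condition, a subsequence of $y_k$ converges to some $y$, weakly in $W^{1,p}$ and uniformly. The minors of $\nabla y_k$ converge weakly in $L^1$ to those of $\nabla y$. Again by \eqref{A2},
\[
\omega(\delta):=\sup_k|\{\det\nabla y_k<\delta\}|\to0\quad\text{as }\delta\to0.
\]
For $A:=\{\det\nabla y\le0\}$ we obtain $0\ge\lim_k\int_A\det\nabla y_k\ge\delta(|A|-\omega(\delta))$, whence $|A|=0$. Moreover,
\[
\int_\Om\det\nabla y\dd x\le\limsup_k|y_k(\Om)|\le|y(\overline\Om)|=|y(\Om)|,
\]
so $y\in\bbY$.

By Lemma \ref{lem:degree}.iii, $H(\z_k)$ is eventually bounded in $BV(O)$ for each open $O\subset\subset\Om^y$. So a further subsequence of $\z_k$ converges almost everywhere in $\Om^y$. Since $|\Om^{y_k}\Delta\Om^y|\to0$, it converges in $L^1(\R^3)$ to some $\z$ vanishing outside $\Om^y$.

For Borel $f:\R^3\to[-1,1]$, formula \eqref{area} gives
\begin{equation}\label{compose}
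\|f\circ y_k\|_{L^1(\Om)}\le\omega(\delta)+\delta^{-1}\|f\|_{L^1(\R^3)}.
\end{equation}
After enlarging $\omega$, the same holds with $y$ in place of $y_k$. For $\psi\in C_{\rm c}(\R^3;[0,1])$ write
\[
\z_k\circ y_k-\z\circ y=(\z_k-\psi)\circ y_k+(\psi\circ y_k-\psi\circ y)+(\psi-\z)\circ y .
\]
Let first $k\to\infty$, then $\psi\to\z$ in $L^1$, and finally $\delta\to0$. We obtain $\z_k\circ y_k\to\z\circ y$ in $L^1(\Om)$. The integrand $zh_1(m)+(1-z)h_0(m)$, with $0\cdot\infty=0$, is lower semicontinuous in $(z,m)$ and convex in $m$. The lower semicontinuity of the bulk term now follows from Ioffe's theorem \cite[Thm.~5.8]{AFP}.
\end{proof}

\begin{proposition}[$\Gamma$-$\liminf$ inequality]\label{prop:liminf}
If $\eps_k\to0$ and $(y_k,\z_k)\to(y,\z)$ in $\bbX$, then $\Fr(y,\z)\le\liminf_k\FF_{\eps_k}(y_k,\z_k)$.
\end{proposition}

\begin{proof}
Passing to a subsequence, we may assume that the energies converge to a finite limit. Then $\int\Phi(\z_k)\to0$, so $\z=\chi_E$ for some $E$, and $u_k:=H(\z_k)\to\chi_E$ in $L^1(\R^3)$. In view of Lemma \ref{lem:comp} and \eqref{young}, it suffices to prove that for each $V\in\VV$
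\begin{equation}\label{goal}
\rper(E,V^y)\le\liminf_{k\to\infty}\int_{\Om^{y_k}}|\nabla u_k|\dd\xi .
\end{equation}

Take $\widetilde V$, $Z$, $\delta$, and $\eta$ as in Lemma \ref{lem:cut}. Let $k$ be so large that $\|y_k-y\|_\infty<\dist(\supp\eta,y(Z))$, and let $\xi\in V^y\cap\supp\eta$. By Lemma \ref{lem:degree}, $\xi\in\widetilde V^y$. The affine homotopy between $y$ and $y_k$ avoids $\xi$ on $\partial\widetilde V$: it is constant on $\Gamma$, and it stays outside $\supp\eta$ on $Z$. Hence $\deg(y_k,\widetilde V,\xi)=1$ and $\xi\in\widetilde V^{y_k}\subset\Om^{y_k}$.

We have shown that $V^y\cap\supp\eta\subset\Om^{y_k}$. Consequently $\eta u_k\in W^{1,2}(V^y)$, with
\[
\int_{V^y}|\nabla(\eta u_k)|\dd\xi\le\int_{\Om^{y_k}}|\nabla u_k|\dd\xi+\delta,\qquad\limsup_{k\to\infty}\|\eta u_k-\chi_E\|_{L^1(V^y)}\le\delta .
\]
A diagonal argument with $\delta\to0$ gives \eqref{goal}.
\end{proof}

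\begin{proposition}[Recovery sequence]\label{prop:limsup}
For each $(y,\z)\in\bbX$ there are $(y_\eps,\z_\eps)\to(y,\z)$ in $\bbX$ with $\limsup_{\eps\to0}\FF_\eps(y_\eps,\z_\eps)\le\Fr(y,\z)$.
\end{proposition}

\begin{proof}
We may assume that $\Fr(y,\z)<\infty$. Then $\z=\chi_E$, and both $W_i(\nabla y)$ are integrable by \eqref{A4}. Let $\FF''$ denote the upper $\Gamma$-limit of $\FF_\eps$, which is lower semicontinuous on $\bbX$ \cite{DM}. We have to show that $\FF''(y,\z)\le\Fr(y,\z)$.

Keep $y$ fixed and apply Proposition \ref{prop:MM} in $U=\Om^y$. By \eqref{compose}, $\z_\eps\circ y\to\z\circ y$ in $L^1(\Om)$, so the bulk terms converge by dominated convergence. Thus
\begin{equation}\label{fixed}
\FF''(y,\chi_E)\le\Fb(y,\chi_E)+\gamma\,\rper(E,\Om^y).
\end{equation}
If $\Gamma=\partial\Om$, this is the claim.

Otherwise we push the free boundary inwards. There are $X\in C_{\rm c}^\infty(\R^3;\R^3)$ and $s_0>0$ such that $x+sX(x)\in\Om$ for all $x\in\overline\Om$ and $0<s<s_0$. To construct $X$, glue the inward vertical directions of finitely many graph charts by a partition of unity. The displacement $sX(x)$ is then a succession of inward vertical moves, each within its own chart. Set
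\[
\phi_t(x):=x+t\dist(x,\Gamma)X(x).
\]
For small $t>0$, this is a bi-Lipschitz map of $\R^3$ with $\|\nabla\phi_t-I\|_\infty\le Ct$. It fixes $\overline\Gamma$ and maps $\overline\Om\setminus\overline\Gamma$ into $\Om$. Hence $V_t:=\phi_t(\Om)\in\VV$, and $|\Om\setminus V_t|\to0$ as $t\to0$.

Let $y_t:=y\circ\phi_t$ and $E_t:=E\cap V_t^y$. By \eqref{area} we have $y_t\in\bbY$. Moreover $y_t=y_0$ on $\Gamma$, $\Om^{y_t}=V_t^y$, and $(y_t,\chi_{E_t})\to(y,\chi_E)$ in $\bbX$. With $z:=\chi_E\circ y$ and $G_t:=\nabla\phi_t\circ\phi_t^{-1}$, a change of variables gives
\[
\Fb(y_t,\chi_{E_t})=\int_{V_t}\Big(z\,W_1(\nabla y\,G_t)+(1-z)\,W_0(\nabla y\,G_t)\Big)\frac{\dd x}{\det G_t}.
\]
By \eqref{A5} and dominated convergence, this tends to $\Fb(y,\chi_E)$. Applying \eqref{fixed} to $(y_t,\chi_{E_t})$, we conclude that
\[
\FF''(y,\chi_E)\le\liminf_{t\to0}\Big(\Fb(y_t,\chi_{E_t})+\gamma\,\rper(E,V_t^y)\Big)\le\Fr(y,\chi_E).\qedhere
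\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:limit}]
By \eqref{A3} and \eqref{A4}, the state $(y_0,0)$ has finite energy, independent of $\eps$. Lemma \ref{lem:comp} applies to minimizing sequences of $\FF_\eps$, by \eqref{young}, and to those of $\FF_0$. Let $(y,\z)$ be a limit. Each open $O\subset\subset\Om^y$ eventually lies in $\Om^{y_k}$, and both $\MM_\eps(\cdot,O)$ and $\per(\cdot,O)$ are lower semicontinuous in $L^1(O)$. Letting $O$ invade $\Om^y$, we see that $(y,\z)$ is a minimizer.

Propositions \ref{prop:liminf} and \ref{prop:limsup} give the $\Gamma$-convergence, and Lemma \ref{lem:comp} gives the compactness of sequences with bounded energy. The remaining statements follow from the fundamental theorem of $\Gamma$-convergence \cite{DM} and Lemma \ref{lem:degree}.iii.
\end{proof}

\section{Absence of a gap: Proof of Theorem \ref{th:nogap}}\label{sec:nogap}

The core of the proof is a density result. Once extended by zero, a bounded Sobolev function on the deformed configuration jumps across $y_0(\Gamma)$. We reproduce this jump, up to a small error, by functions with bounded gradient in $\Om^y$. What is left can be mollified in $\R^3$.

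\begin{proposition}[Density]\label{prop:dense}
Assume \eqref{A6} and $y_0|_\Gamma\in W^{1,2}_{\rm loc}(\Gamma;\R^3)$. Let $y\in\bbY$ with $y=y_0$ on $\Gamma$, and let $V\in\VV$. Then every $u\in W^{1,1}(\Om^y)$ is a limit in $W^{1,1}(V^y)$ of functions in $W^{1,\infty}(V^y)$.
\end{proposition}

\begin{proof}
\emph{Step 1: The image of $\Gamma$.} At almost every point of $\Gamma$ let $N:=\partial_{\tau_1}y\times\partial_{\tau_2}y$, where $(\tau_1,\tau_2,\nu)$ is a positive orthonormal frame and $\nu$ is the outer normal. Then $N\in L^1_{\rm loc}(\Gamma;\R^3)$. The map $y|_\Gamma$ is approximately differentiable almost everywhere and, by Lemma \ref{lem:N}, preserves $\HH^2$-null sets. So it satisfies the area formula with Jacobian $|N|$ \cite[3.1.8, 3.2.5]{Fed}. In particular, compact subsets of $\Gamma$ have images of finite area. Together with Proposition \ref{prop:mult}, this also shows that for $\HH^2$-almost every $\xi\in y(\Gamma)$
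\begin{equation}\label{fiber}
y^{-1}(\xi)\cap\Om=\emptyset,\quad y^{-1}(\xi)\cap\Gamma\text{ is discrete},\quad N\ne0\text{ on }y^{-1}(\xi)\cap\Gamma .
\end{equation}

\emph{Step 2: Elementary jumps.} Let $\mathcal B$ be the countable family of balls $B$ with rational center and radius such that $\overline B$ lies in a graph chart of $\partial\Om$ and $\overline B\cap\partial\Om\subset\Gamma$. For $B\in\mathcal B$ set
\[
U_B:=(\Om\cap B)^y,\qquad O_B:=\R^3\setminus y(\overline\Om\cap\partial B),\qquad m_B(\xi):=\sum_{x\in\Gamma\cap B,\ y(x)=\xi}\frac{N(x)}{|N(x)|}.
\]
We claim that for all $\varphi\in C_{\rm c}^\infty(O_B;\R^3)$
\begin{equation}\label{stokes}
\int_{\Om\cap B}(\operatorname{div}\varphi)(y)\det\nabla y\dd x=\int_{\Gamma\cap B}\varphi(y)\cdot N\dd\HH^2 .
\end{equation}
Both sides are invariant under the bi-Lipschitz map which flattens the chart. So we may assume that $\Om$ is locally $\{x_3>0\}$, with $B$ replaced by its image. Extend $y$ evenly across $\{x_3=0\}$. Mollify it in $x'$, and then in $x_3$ on a much smaller scale. Near $\overline B$, this gives smooth maps $y_j$ which converge to $y$ uniformly and in $W^{1,p}$, and such that $y_j(\cdot,0)\to y(\cdot,0)$ in $W^{1,2}$. For large $j$, the function $\varphi(y_j)$ vanishes near $\overline\Om\cap\partial B$. Hence \eqref{stokes} holds for $y_j$ by Stokes' theorem, and we can pass to the limit.

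By \eqref{area} and Step 1, identity \eqref{stokes} says that
\[
D\chi_{U_B}=-m_B\,\HH^2\quad\text{in }O_B,
\]
where $m_B$ is $\HH^2$-integrable. Let $\phi\in C_{\rm c}^\infty(O_B)$. By Lemma \ref{lem:degree}.i, $\chi_{U_B}$ is locally constant in $\Om^y\cap O_B$. Therefore
\begin{equation}\label{elem}
\phi\chi_{U_B}\in BV(\R^3),\qquad(\phi\chi_{U_B})|_{\Om^y}\in W^{1,\infty}(\Om^y),\qquad D^s(\phi\chi_{U_B})=-\phi\,m_B\,\HH^2 .
\end{equation}

\emph{Step 3: Extension by zero.} By truncation we may assume that $u$ is bounded. Take $\widetilde V$, $Z$, and $\eta$ as in Lemma \ref{lem:cut}. As $\delta\to0$ in that lemma, $\eta u\to u$ in $W^{1,1}(V^y)$. So it suffices to approximate $\eta u$ for fixed $\eta$. Let
\[
w:=\eta u\chi_{\widetilde V^y},\qquad S:=y(\partial\widetilde V)\cap\supp\eta .
\]
Then $w=\eta u$ on $V^y$, and $w$ is a bounded function in $W^{1,1}(\R^3\setminus S)$. The set $S$ is the image of $\partial\widetilde V\cap y^{-1}(\supp\eta)$, which is a compact subset of $\Gamma$. Hence $S$ is compact and $\HH^2(S)<\infty$. By \cite[Prop.~4.4]{AFP}, $w\in SBV(\R^3)$ and $D^sw=j\,\HH^2$ for a bounded Borel field $j$ vanishing outside $S$.

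\emph{Step 4: Matching the jump.} Let $\xi\in S$ satisfy \eqref{fiber}. There is $B\in\mathcal B$ such that $y^{-1}(\xi)\cap\overline B$ is a single point, which lies in $B$. Then $\xi\in O_B$ and $|m_B(\xi)|=1$. Up to an $\HH^2$-null set, $S$ is therefore a disjoint union of Borel sets $S_B\subset O_B\cap\{|m_B|=1\}$, with $B\in\mathcal B$.

The jump normals of two $BV$ functions agree up to sign $\HH^2$-almost everywhere on the intersection of the jump sets \cite[Thm.~3.78, Prop.~2.85]{AFP}. Applying this to $w$ and $\chi_{U_B}$, we find that $j\chi_{S_B}=-\tau_Bm_B$ for a bounded Borel function $\tau_B$ vanishing outside $S_B$. Each $\tau_B$ can be approximated by functions of $C_{\rm c}^\infty(O_B)$ in $L^1$ of the finite measure $|m_B|\,\HH^2$. Thus, given $\rho>0$, there is a finite sum $v$ of functions as in \eqref{elem} with
\[
|D^s(w-v)|(\R^3)<\rho .
\]

\emph{Step 5: Mollification.} Let $f:=w-v$ and let $f_k$ be mollifications of $f$ in $\R^3$. Then $f_k\to f$ in $L^1(\R^3)$. The gradient $\nabla f_k$ is the sum of the mollifications of the absolutely continuous part and of the singular part of $Df$. The first converges in $L^1(\R^3)$, and the second has $L^1$-norm less than $\rho$. Since $f\in W^{1,1}(V^y)$, we obtain
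\[
\limsup_{k\to\infty}\|(v+f_k)-\eta u\|_{W^{1,1}(V^y)}\le\rho .
\]
As $v+f_k\in W^{1,\infty}(V^y)$ and $\rho$ is arbitrary, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:nogap}]
Under the hypothesis of i), Propositions \ref{prop:dense} and \ref{prop:crit}.i give $\rper(E,V^y)\le\per(E,\Om^y)$ for all $V\in\VV$. Hence $\Fr\le\FF_0$, and the opposite inequality always holds.

Now let $\Gamma=\partial\Om$ and $U:=\Om^{y_0}$. The state $(y_0,\chi_E)$ has finite bulk energy for every measurable $E\subset U$. So $\Fr=\FF_0$ if and only if $\rper(\cdot,U)=\per(\cdot,U)$. By Proposition \ref{prop:crit}, this is equivalent to the density statement in ii).
\end{proof}

\section{Counterexamples: Proofs of Theorem \ref{th:gap} and Proposition \ref{prop:comp}}\label{sec:gap}

Let $Q:=[-1,1]^3$, and let $\Sigma:=\partial Q\setminus(\{1\}\times(-1,1)^2)$ be the union of five of its faces. We first push the sixth face into the cube, so that it accumulates on a horizontal Cantor set of almost full area.

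\begin{proposition}[A permeable boundary]\label{prop:wild}
For every $\kappa\in(0,1)$ there are a continuous injective map $y_*:Q\to Q$, equal to the identity on $\Sigma$, and a compact set $K\subset(-1,1)^2$ of area at least $4-\kappa$, with the following properties. Here $U_*:=y_*(\inter Q)$.
\begin{itemize}
\item[i)] $\det\nabla y_*>0$ a.e., $y_*\in W^{1,s}$ and $(\nabla y_*)^{-1}\in L^s$ in $\inter Q$ for all $s<\infty$, and $y_*|_{\partial Q}\in W^{1,r}$ for all $r<2$.
\item[ii)] $U_*$ misses $K\times\{0\}$ and contains $K\times((-1,1)\setminus\{0\})$.
\item[iii)] There are $r_k\downarrow0$ such that $\int_K|u(\xi',r_k)-u(\xi',-r_k)|\dd\xi'\to0$ for every $u\in C^\infty(U_*)\cap W^{1,2}(U_*)$.
\end{itemize}
\end{proposition}

\begin{proof}
\emph{Step 1: The building block.} Let $Q^+:=Q\cap\{x_3\ge0\}$ and $\Sigma^+:=\partial Q\cap\{x_3\ge0\}$. The affine map $\Lambda(x):=(1-2x_3,x_2,x_1)$ preserves orientation and sends $Q^+$ onto $Q$ and $\Sigma^+$ onto $\Sigma$. Let $a_1,\dots,a_4$ be the points $(\pm\frac12,\pm\frac12,0)$. For $\theta\in[\frac14,\frac12)$ set
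\[
R_\theta:=Q\setminus\bigcup_{i}\inter(a_i+\theta Q),\qquad A:=R_{1/4}\cap\{x_3\ge0\}.
\]
Let $D\subset[-1,1]^2$ be the union of the four squares $a_i'+[-\frac14,\frac14]^2$ and the three rectangles
\[
[-\tfrac14,-\tfrac18]\times[-\tfrac34,\tfrac34],\qquad[\tfrac34,1]\times[-\tfrac34,\tfrac34],\qquad[-\tfrac14,1]\times[-\tfrac18,\tfrac18].
\]
The rectangles connect the right side of each small square to the right side of $[-1,1]^2$. The set $D$ is a polygonal disc, and it meets the boundary of $[-1,1]^2$ in one segment. Let $A'$ be the closure of $Q\setminus(D\times[-\frac14,\frac14])$. Then $A'\subset R_{1/4}$ and
\begin{equation}\label{touch}
A'\cap(a_i+\tfrac14Q)=a_i+\tfrac14\Sigma .
\end{equation}

Both $A$ and $A'$ are polyhedral $3$-balls. The sphere $\partial A$ contains the five disjoint discs $\Sigma^+$ and $a_i+\frac14\Sigma^+$. The sphere $\partial A'$ contains the five disjoint discs $\Sigma$ and $a_i+\frac14\Sigma$. There is an orientation-preserving piecewise affine homeomorphism $h:A\to A'$ with
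\begin{equation}\label{hdef}
h(x)=\Lambda(x)\quad\text{and}\quad h(a_i+\tfrac14x)=a_i+\tfrac14\Lambda(x)\qquad\text{for }x\in\Sigma^+ .
\end{equation}
Indeed, the five maps prescribed in \eqref{hdef} preserve the boundary orientations. By the disc theorem \cite[Thm.~3.34]{RS}, two equally oriented piecewise linear embeddings of a disc into a connected oriented surface are ambient isotopic. Applying it to one disc after another, we extend the five maps to a piecewise linear homeomorphism $\partial A\to\partial A'$. This extends to the balls by coning.

\emph{Step 2: Changing the gaps.} Define $\psi_\theta:R_{1/4}\to R_\theta$ as the identity outside the cubes $a_i+\frac12Q$, and by
\[
\psi_\theta(x):=a_i+\ell(s)\,\frac{x-a_i}{s}\qquad\text{if }s:=|x-a_i|_\infty\in[\tfrac14,\tfrac12].
\]
Here $\ell$ is affine, with $\ell(\frac14)=\theta$ and $\ell(\frac12)=\frac12$. This homeomorphism fixes $\partial Q$, preserves the sign of $x_3$, and satisfies
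\begin{equation}\label{psi}
|\nabla\psi_\theta|\le C,\qquad|(\nabla\psi_\theta)^{-1}|\le\frac C{1-2\theta},\qquad\det\nabla\psi_\theta\ge\frac{1-2\theta}C .
\end{equation}

\emph{Step 3: Iteration.} For $k\ge0$ let
\[
\delta_k:=\frac{\kappa}{16(k+1)^2},\quad\hat\delta_k:=\frac1{\sqrt{k+4}},\quad\theta_k:=\frac{1-\delta_k}2,\quad\hat\theta_k:=\frac{1-\hat\delta_k}2,
\]
and set $r_k:=\prod_{j<k}\theta_j$ and $\hat r_k:=\prod_{j<k}\hat\theta_j$. Then $2^kr_k$ decreases to a positive limit, and $\lambda_k:=r_k/\hat r_k$ satisfies $C^{-1}e^{\sqrt k}\le\lambda_k\le Ce^{C\sqrt k}$. For a word $w=(i_1,\dots,i_k)$ in the letters $1,\dots,4$, define
\[
T_w(x):=\sum_{j=1}^kr_{j-1}a_{i_j}+r_kx,
\]
and define $\hat T_w$ in the same way with $\hat r$ in place of $r$. The nested cubes $T_wQ$ determine a Cantor set $K\times\{0\}$, and $K$ has area $4\prod_k(1-\delta_k)^2\ge4-\kappa$. The cubes $\hat T_wQ$ determine a Cantor set $\hat K\subset\{x_3=0\}$. Its projections on the axes are null, because $2^k\hat r_k\to0$.

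The blocks $A_w:=\hat T_w\psi_{\hat\theta_k}(A)$ cover $Q^+\setminus\hat K$. On $A_w$ we define
\[
f:=T_w\circ\psi_{\theta_k}\circ h\circ\psi_{\hat\theta_k}^{-1}\circ\hat T_w^{-1},\qquad\text{with image }A_w':=T_w\psi_{\theta_k}(A').
\]
Two distinct blocks meet only if they are of the form $A_w$ and $A_{wi}$, and then they meet in $\hat T_{wi}\Sigma^+$. By \eqref{hdef}, both definitions give $T_{wi}\circ\Lambda\circ\hat T_{wi}^{-1}$ there. Since $f$ maps $\hat T_wQ^+\setminus\hat K$ into $T_wQ$, it extends continuously to $Q^+$ and sends $\hat K$ bijectively onto $K\times\{0\}$. By \eqref{touch}, $A_w'$ meets $T_{wi}Q$ only in $T_{wi}\Sigma$, and so it misses all cubes of later generations. Hence $f$ is injective. We set $y_*:=f\circ\Lambda^{-1}$, which is the identity on $\Sigma$.

\emph{Step 4: Proof of} i). The map $f$ is locally Lipschitz outside $\hat K$ and preserves orientation. On the blocks of generation $k$, \eqref{psi} gives
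\[
|\nabla f|\le C\lambda_k/\hat\delta_k,\qquad|(\nabla f)^{-1}|\le C/(\lambda_k\delta_k).
\]
These blocks have total volume at most $C4^k\hat r_k^3\le C2^{-k}$. This proves the integrability of $\nabla f$ and $(\nabla f)^{-1}$ to every power.

On the face $\{x_3=0\}$, the same blocks have total area at most $C4^k\hat r_k^2\le C\lambda_k^{-2}$. So the $r$-th power of the tangential gradient has integral at most $C\sum_k\lambda_k^{r-2}\hat\delta_k^{-r}$, which is finite for $r<2$. Almost every line of this face parallel to an axis misses $\hat K$. Hence $f$ is absolutely continuous on almost all such lines, and its trace is in $W^{1,r}$.

\emph{Step 5: Proof of} ii). The set $K\times\{0\}$ lies in $y_*(\partial Q)$, so it misses $U_*$. Let $\xi'\in K$ and $k\ge0$, and let $w$ be the word of length $k$ with $(\xi',0)\in T_wQ$.

Suppose first that $r_{k+1}<|t|<r_k$. The point $x:=T_w^{-1}(\xi',t)$ lies in $\inter Q$, and $|x'-a_i'|_\infty<\theta_k<|x_3|$ for some $i$. So the third coordinate of $\psi_{\theta_k}^{-1}(x)$ has modulus in $(\frac14,1)$, and $\psi_{\theta_k}^{-1}(x)\in\inter A'$. Thus $(\xi',t)\in U_*$.

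If instead $|t|=r_k$ with $k\ge1$, then $(\xi',t)$ lies in the relative interior of the disc $T_w\Sigma$. Its preimage under $f$ is interior to $Q^+$, so again $(\xi',t)\in U_*$.

\emph{Step 6: Proof of} iii). Let $w$ have length $k\ge1$. The polyhedron $A'$ has connected interior and contains the top and bottom faces of $Q$. Apply the trace and Poincar\'e inequalities in $A'$ to $u\circ T_w\circ\psi_{\theta_k}$. By \eqref{psi},
\[
\int_{\{\xi'\,|\,(\xi',0)\in T_wQ\}}|u(\xi',r_k)-u(\xi',-r_k)|\dd\xi'\le\frac C{\delta_k}\int_{A_w'}|\nabla u|\dd\xi .
\]
The blocks $A_w'$ of generation $k$ are disjoint and lie in $Q\cap\{|\xi_3|\le r_k\}$. Summing over $w$ and using H\"older's inequality, we bound the integral in iii) by
\[
C\delta_k^{-1}r_k^{1/2}\|\nabla u\|_{L^2(U_*)},
\]
which tends to zero.
\end{proof}

We now insert this cube in a long bar, whose two halves are forced into different phases. Both examples use the frame-indifferent polyconvex density
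\begin{equation}\label{W}
W(F):=\Big(|F|^p+\frac{|F|^{3q}}{(\det F)^q}+\frac1{\det F}-c_0\Big)^++|\det F-1|\qquad\text{for }\det F>0,
\end{equation}
where $c_0$ is chosen so that the expression in parentheses vanishes at $F=I$.

\begin{proof}[Proof of Theorem \ref{th:gap}]
\emph{Step 1: The data.} A small $\kappa$ and a large $L\ge4$ will be fixed below. Let $\Om:=(-1,1)^2\times(-L,L)$. Set $y_0:=y_*$ on $Q$ and $y_0(x):=(\mu(x_3)x',x_3)$ for $|x_3|\ge1$. Here $\mu=1$ on $[-2,\infty)$, $\mu=\frac12$ on $(-\infty,-3]$, and $\mu$ is affine in between. Claims i) and ii) follow from Proposition \ref{prop:wild}, and in particular $y_0\in\bbY$. Let $U:=y_0(\Om)=\Om^{y_0}$ and
\[
W_1(F):=W(F),\qquad W_0(F):=W(F\operatorname{diag}(2,2,1)).
\]
Conditions \eqref{A1}--\eqref{A5} and \eqref{dist} hold. Moreover, $W_1(\nabla y_0)=0$ for $x_3>1$, and $W_0(\nabla y_0)=0$ for $x_3<-3$.

Consider $E_0:=U\cap\{\xi_3>0\}$ and $E_1:=U\cap\{\xi_3>-3\}$. The bulk energies of $(y_0,\chi_{E_0})$ and $(y_0,\chi_{E_1})$ are bounded by a constant $C_0>0$ independent of $L$. Multiplying both densities by a constant affects the minimization of $\FF_0$ and $\Fr$ in the same way as changing $\gamma$. So we may assume that $\gamma=C_0/\kappa$. By Proposition \ref{prop:wild}.ii, $\per(E_0,U)\le\kappa$. Functions of $\xi_3$ alone show that $\rper(E_1,U)\le1$. Hence
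\begin{equation}\label{upper}
\min\FF_0\le2\kappa\gamma,\qquad\min\Fr\le(1+\kappa)\gamma .
\end{equation}

\emph{Step 2: A bound on the relaxed perimeter.} Let $u\in C^\infty(U)\cap W^{1,2}(U)$ and $s\in(1,2)$. Integrate $\partial_3u$ over $K\times(r_k,s)$ and $K\times(-s,-r_k)$, and let $k\to\infty$. Proposition \ref{prop:wild} gives
\[
\int_K|u(\xi',s)-u(\xi',-s)|\dd\xi'\le\int_U|\nabla u|\dd\xi .
\]
We integrate in $s$ and use the density of smooth functions in $W^{1,2}(U)$. For every $E$ we obtain
\begin{equation}\label{lower}
\rper(E,U)\ge\int_1^2\int_K|\chi_E(\xi',s)-\chi_E(\xi',-s)|\dd\xi'\dd s .
\end{equation}

\emph{Step 3: States of low energy.} We claim that, for small $\kappa$ and large $L$,
\begin{equation}\label{claim}
\FF_0(y,\chi_E)\le2\kappa\gamma\quad\Longrightarrow\quad\rper(E,U)\ge3 .
\end{equation}
All implicit constants in this step are absolute. We have $W_1(F)\ge|\det F-1|$ and $W_0(F)\ge|4\det F-1|$. Integrating these bounds over the two phases and using \eqref{area}, we get
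\[
\big|\,|E|+4|U\setminus E|-|\Om|\,\big|\le2\kappa\gamma .
\]
Since $|\Om|=8L$ and $|U|=5L+O(1)$, it follows that
\begin{equation}\label{vol}
|E|=4L+O(1+\gamma).
\end{equation}

Next, $\per(E,U)\le2\kappa$. So $v:=\chi_E\circ y_0$ has total variation $O(\kappa)$ in each of the straight bars $\Om\cap\{\pm x_3>1\}$. By the Poincar\'e inequality in $\Om\cap\{1<\pm x_3<2\}$, the function $v$ is $O(\kappa)$-close in $L^1$ to a constant $c^\pm\in\{0,1\}$ there. The $L^1$-distance between almost any two horizontal slices of a bar is at most the total variation. Hence
\begin{equation}\label{slices}
\int_{(-1,1)^2}|v(x',t)-c^\pm|\dd x'=O(\kappa)\qquad\text{for a.e. }t\text{ with }1<\pm t<L .
\end{equation}
Therefore $|E|=(4c^++c^-+O(\kappa))L+O(1)$.

Fix $\kappa$ small, which determines $\gamma$, and then $L$ large. Comparison with \eqref{vol} forces $c^+=1$ and $c^-=0$. Since $y_0$ is the identity for $1<|x_3|<2$, \eqref{lower} and \eqref{slices} give $\rper(E,U)\ge4-O(\kappa)\ge3$. This proves \eqref{claim}.

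\emph{Step 4: Conclusion.} Let $(y,\chi_E)$ minimize $\Fr$. By \eqref{upper}, $\rper(E,U)<2$. Then \eqref{claim} and \eqref{upper} give
\[
\min\Fr\ge\FF_0(y,\chi_E)>2\kappa\gamma\ge\min\FF_0 .
\]
Claim iii) follows from Theorem \ref{th:limit}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:comp}]
We use rough data to force a different phase on each half of one face. Let $\Om:=(-1,1)^2\times(0,1)$ and $\lambda_k:=2^{k^2}$. For $\alpha\in(0,1)$ set
\[
f(s,t):=\sum_{k\ge1}\lambda_k^{-\alpha}e^{-\lambda_kt}\sin(\lambda_ks),\qquad\beta(\xi'):=c\,|\xi_1|(1-|\xi_1|)(1-\xi_2^2).
\]
The function $f$ is bounded and continuous for $t\ge0$, and $|\nabla f|\le Ct^{\alpha-1}$. Define
\[
g(\xi):=\begin{cases}\xi+\beta(\xi')f(\xi_2,\xi_3)e_1&\text{if }\xi_1\le0,\\ \xi+\beta(\xi')f(\xi_1,\xi_3)e_2&\text{if }\xi_1\ge0.\end{cases}
\]
For small $c>0$, the map $g$ is increasing along the lines it displaces and fixes their endpoints. So it is a homeomorphism of $\overline\Om$, with $\frac12\le\det\nabla g\le2$. Its inverse $y_0$ satisfies $|\nabla y_0|\le Cx_3^{\alpha-1}$. Fix $\alpha$ so close to $1$ that $W(\nabla y_0)\in L^1(\Om)$, with $W$ as in \eqref{W}. Then fix $P>1$ with $1-1/P>\alpha$, and let
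\[
W_1(F):=W(F)+\frac{|(\cof F)e_1|^P}{(\det F)^{P-1}},\qquad W_0(F):=W(F)+\frac{|(\cof F)e_2|^P}{(\det F)^{P-1}}.
\]
These densities satisfy \eqref{A1}, \eqref{A2}, and \eqref{dist}.

If $y$ has finite bulk energy, it is a homeomorphism of $\overline\Om$ by \cite[Thm.~3.5]{GKMS} and the boundary condition. Its inverse $G$ equals $g$ on $\partial\Om$ and belongs to $W^{1,1}(\Om;\R^3)$, see \cite{CHM}. After a change of variables, the additional terms in the bulk energy read
\begin{equation}\label{extra}
\int_\Om\big(\z\,|\nabla G_1|^P+(1-\z)\,|\nabla G_2|^P\big)\dd\xi .
\end{equation}
For $G=g$ and $\z=\chi_{\{\xi_1>0\}}$ the integrand equals $1$, so \eqref{A3} holds.

Suppose that $\FF_\eps(y,\z)<\infty$ for some state. Let $R:=(-\frac12,0)\times(-\frac12,\frac12)$ and $h:=h_k:=\pi/\lambda_k$. For $\xi'\in R$ and $t\in(0,1)$, let $\Pi$ be the polygonal path through
\[
(\xi',0),\quad(\xi',th),\quad(\xi'+he_2,th),\quad(\xi'+he_2,0).
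\]
By Fubini's theorem, for large $k$ and Borel $\psi\ge0$,
\[
\int_R\int_0^1\int_\Pi\psi\dd\HH^1\dd t\dd\xi'\le3\int_{\Om\cap\{\xi_3<h\}}\psi\dd\xi .
\]
The right-hand side tends to zero for $\psi=|\nabla\z|$. By H\"older's inequality and \eqref{extra}, it also does for $\psi=h^{1/P-1}\z^{1/P}|\nabla G_1|$. Hence, in measure with respect to $(\xi',t)$, both the oscillation of $\z$ on $\Pi$ and $h^{1/P-1}\int_\Pi\z^{1/P}|\nabla G_1|$ tend to zero. It follows that
\begin{equation}\label{quot}
h^{1/P-1}\big|g_1(\xi'+he_2,0)-g_1(\xi',0)\big|\to0
\end{equation}
in measure on the part of $R$ where the trace of $\z$ is positive.

On the other hand, the terms of $f$ with index larger than $k$ are $h_k$-periodic. Those with smaller index have increments of order $\lambda_k^{-1}\lambda_{k-1}^{1-\alpha}=o(\lambda_k^{-\alpha})$. So the difference in \eqref{quot} equals
\[
-2\beta(\xi')\lambda_k^{-\alpha}\sin(\lambda_k\xi_2)+o(\lambda_k^{-\alpha}),
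\]
uniformly on $R$. Since $1-1/P>\alpha$, the left-hand side of \eqref{quot} diverges in measure on $R$. Therefore the trace of $\z$ vanishes on $R$.

The same argument, with $1-\z$, $G_2$, and $e_1$, shows that the trace equals $1$ on $(0,\frac12)\times(-\frac12,\frac12)$. The characteristic function of a half-square is not in $H^{1/2}$ of the square. This contradicts $\z\in W^{1,2}(\Om)$.
\end{proof}

\end{document}
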